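\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,array}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\cC}{\mathcal C}
\newcommand{\ind}[1]{\mathbf1_{\{#1\}}}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1\linewidth}}
\title{Cyclic Haagerup--Izumi fusion categories\\from a single finite sum}
\author{Claude}
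\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of the theorem of Huang and of Gannon, Schopieray
and Yadav that the Haagerup--Izumi fusion rules of $\Z/n\Z$ have an
explicit spherical categorification, and also a pseudo-unitary one, for
all odd $n\ge3$. The analysis is confined to one finite sum of
hyperbolic gamma values, which we evaluate using the addition formula
for the cotangent. No integral evaluation is quoted. The reconstruction
equations follow from this sum by substitution.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection*{Origin of the problem}

The Haagerup subfactor \cite{AH} has an even part whose invertible
objects form $\Z/3\Z$ and act freely and transitively on the other
simple objects. Izumi \cite{Izumi} wrote down the corresponding fusion
rules for any abelian group of odd order, together with polynomial
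equations whose solutions realize them. This raised the question whether
the Haagerup category is the first member of an infinite series.

\subsection*{What was known}

Izumi solved his equations at orders $3$ and $5$. Evans and Gannon
\cite{EG2011} added the cyclic groups of orders $7$ and $9$, with
numerical solutions up to order $19$. In September 2026 all odd cyclic
groups were settled, independently, by Huang \cite{Huang} and by Gannon,
Schopieray and Yadav \cite{GSY}. The two papers obtain the same category
from integer samples of the hyperbolic gamma (double sine) function.
Radchenko and Wheeler \cite{RW} proved related finite identities, which
lead to near-group categories.

Huang computes part of the Fourier transform of a cubic identity and
recovers the rest algebraically. The route of \cite[Section~3]{GSY} is
more direct and is the closest to ours. It reduces the problem to a
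four-factor sum and a six-factor sum, turns each into a contour
integral, and uses the hyperbolic Saalsch\"utz integral for the second.

\begin{table}[htbp]
\centering\small
\begin{tabular}{L{0.10}L{0.28}L{0.18}L{0.30}}
\toprule
Proof & Finite sums treated by contours & Integral evaluation quoted
& Other steps toward the cubic identity\\
\midrule
\cite{Huang} & Fourier transforms of columns and of two products of
columns & Two-gamma Fourier integral & Euler transformation, four-term
relation, interpolation, matrix inversion, boundary cases\\[3pt]
\cite{GSY} & Four-factor sum; six-factor sum for disjoint triples
& Saalsch\"utz integral & Cancellation of common entries, boundary
cases\\[3pt]
Here & One six-factor sum & None & Boundary cases\\
\bottomrule
\end{tabular}
\caption{Ingredients of the three proofs.}
\end{table}

\subsection*{Nonunitary reconstruction}

All three proofs end with a theorem of Evans and Gannon \cite{EG}, which
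turns any complex solution of four polynomial equations into a spherical
fusion category. It is stated in Section~\ref{sec:equations}. The
theorem makes no positivity assumption, so one may solve the equations
with a negative dimension and pass to a Galois conjugate afterwards.

\subsection*{The construction}

We use the matrix of \cite{Huang,GSY}, in Huang's normalization. The plan
of evaluating a six-factor sum through the Saalsch\"utz integral is that
of \cite{GSY}. We carry it out with less work in three respects.

First, one analytic identity suffices. With suitable integer lifts of
the indices, the residue argument allows the two triples of indices to
share entries. The four-factor sum is then a special case, and no lemma
on cancelling common entries is needed.

Second, the finite sum is linked to the integral by one formula,
\eqref{eq:key}, which comes from partial fractions and the cotangent
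addition law. When it is integrated, only the $n$ terms of the sum
contribute residues, and the terms at infinity cancel without being
computed.

Third, the lemma that integrates \eqref{eq:key} also evaluates the
Saalsch\"utz integral in a few lines. Thus we need only the basic
properties of the gamma function.

The Saalsch\"utz integral itself is classical \cite{Volkov,BRS}, and we
prove it by the standard method of difference equations and a pinch, as
in \cite{Spiridonov}. The substitutions in Part~\ref{part:algebra} and
the two arguments of Part~\ref{part:categories} are streamlined versions
of those in \cite{Huang,GSY}. Our comparison with \cite{GSY} concerns the
scheme of proof in their Section~3. It does not extend to their analytic
appendix, and we claim no priority for individual contour manipulations.

\section{Overview}

Put $G=\Z/n\Z$. The Haagerup--Izumi ring of $G$ is spanned by elements
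$\alpha^a$ and $\rho_a$, $a\in G$, which multiply by
\begin{equation}\label{eq:fusion}
 \alpha^a\alpha^b=\alpha^{a+b},\quad
 \alpha^a\rho_b=\rho_{a+b},\quad
 \rho_a\alpha^b=\rho_{a-b},\quad
 \rho_a\rho_b=\alpha^{a-b}+\sum_{c\in G}\rho_c .
\end{equation}
The roots of $x^2=nx+1$ are $d=(n+\sqrt{n^2+4})/2$ and $\delta=-1/d$.
The first is the Frobenius--Perron dimension of each $\rho_a$.

\begin{theorem}[\cite{Huang,GSY}]\label{thm:main}
Let $n\ge3$ be odd. The matrix $\A$ of \eqref{eq:matrix} solves the
Evans--Gannon equations \eqref{eq:E1}--\eqref{eq:E4} with $x=\delta$.
Hence the ring \eqref{eq:fusion} is realized by a complex spherical
fusion category whose noninvertible simple objects have dimension
$\delta$. It is also realized by a pseudo-unitary category. As $n$
varies, both constructions give infinitely many inequivalent categories.
\end{theorem}

The proof has four steps.
\begin{enumerate}
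\setlength{\itemsep}{1pt}
\item \textbf{Define the matrix.} Record how its coefficients depend on
integer lifts, and state a lemma on translating contours.
\item \textbf{Evaluate one sum.} Apply that lemma to the Saalsch\"utz
integral and then to the cotangent identity.
\item \textbf{Substitute.} Read off the quadratic and cubic identities.
\item \textbf{Reconstruct.} Deduce the quartic identity, and apply the
Evans--Gannon theorem to $\A$ and to a conjugate of $\A$.
\end{enumerate}

\paragraph{Quoted results.}
We quote the properties \eqref{eq:gamma}--\eqref{eq:asymptotics} of the
hyperbolic gamma function and Theorem~\ref{thm:EG}. No result of
\cite{Huang}, \cite{GSY} or \cite{RW} is assumed.

\subsection*{Notation}
A sum with no stated range runs over $G$, and $\ind{\cdot}$ is an
indicator. Triples are indexed by $0,1,2$, with unit vectors
$e_0,e_1,e_2$. The imaginary unit is $\ii$.
\begin{center}\small
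\begin{tabular}{ll}
\toprule
Symbol & Definition\\
\midrule
$\omega_1,\ \omega_2,\ \Omega$ & $1+d,\quad 1+d^{-1},\quad\omega_1+\omega_2$\\
$\tau$ & $\delta-1=-\omega_2$\\
$\Lambda$ & $\omega_1\Z_{\ge0}+\omega_2\Z_{\ge0}$\\
$s_k(z)$ & $2\sin(\pi z/\omega_k)$, for $k=1,2$\\
$\Delta_\omega f(z)$ & $f(z+\omega)-f(z)$\\
\bottomrule
\end{tabular}
\end{center}

\part{Construction}

\section{The coefficients and the contours}

From now on $n\ge3$ is odd. The periods satisfy
\[
 \omega_1-\omega_2=n,\qquad \omega_1^{-1}+\omega_2^{-1}=1,\qquad
 \Omega=\omega_1\omega_2=d\,\omega_2^2 .
\]
As $n^2+4$ is not a square, $\omega_1$, $\omega_2$ and
$\omega_1/\omega_2=d$ are irrational. From
$r\omega_1+s\omega_2=rn+(r+s)\omega_2$ we get $\Lambda\cap\Z=\{0\}$.
Moreover,
\begin{equation}\label{eq:sines}
 s_2(u)=(-1)^{u+1}s_1(u)\ne0\qquad(u\in\Z\setminus\{0\}).
\end{equation}

\subsection{Gamma samples and the matrix}

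The hyperbolic gamma function $\gamma$ with periods $\omega_1,\omega_2$
is the meromorphic continuation of
\[
 \exp\int_0^\infty\left(\frac{2z-\Omega}{2\omega_1\omega_2t}
 -\frac{\sinh((2z-\Omega)t)}{2\sinh(\omega_1t)\sinh(\omega_2t)}\right)
 \frac{dt}{t},\qquad 0<\Re z<\Omega .
\]
In Ruijsenaars' notation it is
$G(\omega_1,\omega_2;\ii z-\ii\Omega/2)$, and the following facts are in
\cite[Section~III.A]{Ruijsenaars}. Its set of poles is $-\Lambda$ and its
set of zeros is $\Omega+\Lambda$. It satisfies
\begin{equation}\label{eq:gamma}
\begin{gathered}
 \gamma(z+\omega_1)=s_2(z)\gamma(z),\qquad
 \gamma(z+\omega_2)=s_1(z)\gamma(z),\\
 \gamma(z)\gamma(\Omega-z)=1,\qquad
 \lim_{z\to0}z\gamma(z)=\sqrt\Omega/2\pi .
\end{gathered}
\end{equation}
There are nonzero constants $c_\pm$ such that, uniformly for bounded
$\Re z$,
\begin{equation}\label{eq:asymptotics}
 \gamma(z)\sim c_\pm\exp\bigl(\mp\pi\ii(z-\Omega/2)^2/2\Omega\bigr)
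 \qquad(\Im z\to\pm\infty).
\end{equation}
By \eqref{eq:gamma}, $\gamma(\omega_1)=\sqrt\Omega/\omega_2=\sqrt d$, and
\begin{equation}\label{eq:Omega}
 \gamma(z+\Omega)=-s_1(z)\gamma(z+\omega_1)=-s_2(z)\gamma(z+\omega_2)
 =-s_1(z)s_2(z)\gamma(z).
\end{equation}

For $u\in\Z$ put
\[
 \epsilon(u)=(-1)^{u(u+n)/2},\qquad
 \widetilde W(u)=-\epsilon(u)\gamma(\omega_1-u)/\sqrt d .
\]
These numbers are finite and nonzero because $\Lambda\cap\Z=\{0\}$.
Define $W$ on $G$ by $W_u=\widetilde W(u)$ for $0\le u<n$, so that
$W_0=-1$. The matrix is
\begin{equation}\label{eq:matrix}
 \A=\tau^{-1}\B,\qquad
 \B_{g,h}=\begin{cases}W_gW_{h-g}/W_h,&h\ne0,\\
 \tau\ind{g=0}-1,&h=0.\end{cases}
\end{equation}

\begin{lemma}[Integer lifts]\label{lem:lifts}
We have $W_u=\widetilde W(u)$ for all integers $u\notin n\Z_{>0}$. If
$a,b\in4\Z$ and $m\in\Z$ satisfy $a-m\notin n\Z_{>0}$ and
$m-b\notin n\Z_{\ge0}$, then
\begin{equation}\label{eq:pair}
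 W_{a-m}W_{m-b}=\delta\,\gamma(\omega_1+m-a)\,\gamma(\omega_2+b-m).
\end{equation}
In particular,
\begin{equation}\label{eq:reciprocal}
 W_uW_{-u}=\delta-\tau\ind{u=0}\qquad(u\in G).
\end{equation}
\end{lemma}

\begin{proof}
For $u\ne0$, equations \eqref{eq:sines} and \eqref{eq:gamma} give
$\gamma(\omega_2-u)=(-1)^{u+1}\gamma(\omega_1-u)$. Also
$\epsilon(u+n)=(-1)^{u+1}\epsilon(u)$. So
$\widetilde W(u+n)=\widetilde W(u)$ for $u\ne0$, which proves the first
claim. The left side of \eqref{eq:pair} is therefore
$\widetilde W(a-m)\widetilde W(m+n-b)$. This equals the right side, since
$\epsilon$ has period $4$ and $\epsilon(-m)\epsilon(m+n)=-1$. Taking
$a=b=0$ gives \eqref{eq:reciprocal} for $u\ne0$, and $W_0^2=1=\delta-\tau$.
\end{proof}

For $x,y,z\in G$ with sum zero, define the symmetric bracket
\[
 [x,y,z]=\delta^{-1}W_xW_yW_z\quad\text{if }(x,y,z)\ne(0,0,0),\qquad
 [0,0,0]=\delta-2 .
\]
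By \eqref{eq:reciprocal},
\begin{equation}\label{eq:bracket}
 \B_{g,h}=[g,h-g,-h]\qquad(g,h\in G).
\end{equation}

\subsection{Translating a contour}

A \emph{contour} is a simple piecewise smooth path $\cC$ from
$-\ii\infty$ to $\ii\infty$ that agrees with a vertical line outside a
compact set. Integrals over $\cC$ are limits of their truncations to
$|\Im z|\le T$. We write $\chi$ for the indicator of the region to the
left of $\cC$.

Take two disjoint closed discrete subsets of $\R$, the first bounded
above and the second bounded below. Some contour has the first on its
left and the second on its right: a vertical line needs only finitely
many detours. For real triples $a,b$, we say that $\cC$ \emph{separates}
$(a,b)$ if every $a_i-\Lambda$ is on its left and every $b_j+\Lambda$ on
its right. Such a contour exists when no $a_i-b_j$ lies in $\Lambda$.

\begin{lemma}[Translation]\label{lem:translation}
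Let $\omega>0$. Let $f$ be meromorphic with only real poles, none on
$\cC$ or $\cC+\omega$. Suppose that $f$ has limits $f_\pm$ as
$\Im z\to\pm\infty$, uniformly for bounded $\Re z$. Then
\[
 \int_\cC\Delta_\omega f\,dz=\omega(f_+-f_-)
 +2\pi\ii\sum_{\text{poles }p}\bigl(\chi(p-\omega)-\chi(p)\bigr)\Res_pf .
\]
The sum vanishes if $\cC$ separates $(a,b)$,
$\omega\in\{\omega_1,\omega_2\}$, and all poles of $f$ lie in the sets
$a_i-\Lambda$ and $b_j+\omega+\Lambda$.
\end{lemma}

\begin{proof}
Truncate $\cC+\omega$ and the reverse of $\cC$, and join them by two
horizontal segments. The resulting loop winds $\chi(p-\omega)-\chi(p)$
times around $p$, so the residue theorem gives the formula. In the last
assertion, $p$ and $p-\omega$ always lie on the same side of $\cC$.
\end{proof}

\section{The reconstruction equations}\label{sec:equations}

\begin{theorem}[{\cite[Theorem~2(a)]{EG}}]\label{thm:EG}
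Let $G$ be an abelian group of odd order $n$, and let $x^2=nx+1$.
Suppose that a complex matrix $A$ satisfies, for all $g,h,i,k\in G$,
\begin{gather}
 A_{g,h}=A_{-h,g-h}=A_{h-g,-g},\label{eq:E1}\\
 \sum_mA_{m,0}=-x^{-1},\label{eq:E2}\\
 \sum_mA_{m+g,h}A_{h,m}=\ind{g=0}-x^{-1}\ind{h=0},\label{eq:E3}\\
 \begin{multlined}[b][0.8\linewidth]
 \sum_{l,m}A_{l,m}A_{l+g,h}A_{h+m,l+i}A_{i,k+m}\\
 =A_{h-g,i-g}\ind{k=g}-x^{-1}A_{i,k}\ind{h=0}-x^{-1}A_{g,h}\ind{i=0}.
 \end{multlined}\label{eq:E4}
\end{gather}
Then there is a complex spherical fusion category with fusion rules
\eqref{eq:fusion}, in which $\dim\alpha^a=1$ and $\dim\rho_a=x$.
\end{theorem}

These are equations (4.7)--(4.10) of \cite{EG}, with their cube root of
unity $\omega$ equal to $1$. For $A=\A$ and $x=\delta$, equation
\eqref{eq:E1} is the symmetry of the bracket in \eqref{eq:bracket}.
Equation \eqref{eq:E2} reads $1-n/\tau=-1/\delta$, which follows from
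$n=\delta-\delta^{-1}$. It remains to prove \eqref{eq:E3} and
\eqref{eq:E4}.

\part{The contour calculation}

\section{The Saalsch\"utz integral}

For real triples $a,b$ with no $a_i-b_j$ in $\Lambda$, put
\[
 \phi_{a,b}(z)=\prod_i\gamma(z-a_i)\gamma(b_i-z),\qquad
 \Pi(a,b)=\prod_{i,j}\gamma(b_j-a_i),\qquad
 N(z)=\prod_is_1(z-a_i).
\]
Let $\ell=\sum_j(b_j-a_j)$. By \eqref{eq:asymptotics},
$\phi_{a,b}(z)=O(e^{-\pi(3-\ell/\Omega)|\Im z|})$ in vertical strips,
locally uniformly in $a,b$. For $\ell<3\Omega$ the integral
\[
 I(a,b)=\int_\cC\phi_{a,b}(z)\,\frac{dz}{\ii\sqrt\Omega}
\]
therefore converges, is the same for all contours separating $(a,b)$,
and is continuous in $(a,b)$.

\begin{proposition}\label{prop:integral}
If $\ell=\Omega$, then $I(a,b)=\Pi(a,b)$.
\end{proposition}

\begin{proof}
By continuity we may assume that $a_0,a_1,a_2,b_2,\omega_1,\omega_2$ are
linearly independent over $\Q$. Fix these numbers, let $t=b_0$ vary, and
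determine $b_1$ from $\ell=\Omega$. The ratio $q(t)=I/\Pi$ is defined and
continuous off a closed discrete subset of $\R$. We show that $q=1$.

\emph{The ratio is constant.}
Let $\Gamma=\omega_1\Z+\omega_2\Z$. Take $t$ such that neither $b_0-b_1$
nor any $b_j-a_i$ lies in $\Gamma$; this holds on a whole coset of
$\Gamma$. Put $c=b-\omega_2e_1$ and $D(z)=\prod_js_1(c_j-z)$. The function
$f=\phi_{a,c}D=\prod_i\gamma(z-a_i)\gamma(\omega_2+c_i-z)$ decays, and
$f(z+\omega_2)=\phi_{a,c}(z)N(z)$. On a contour separating $(a,c)$,
Lemma~\ref{lem:translation} gives
\[
 \int_\cC\phi_{a,c}\,(N-D)\,dz=0 .
\]
Since $\sum_j(c_j-a_j)=\omega_1$, the terms in $e^{\pm3\pi\ii z/\omega_1}$
cancel in $N-D$. So $N-D$ lies in the span of $e^{\pm\pi\ii z/\omega_1}$
and is determined by its values at $c_0$ and $c_1$:
\[
 s_1(c_0-c_1)\bigl(N(z)-D(z)\bigr)=N(c_1)s_1(c_0-z)-N(c_0)s_1(c_1-z).
\]
As $s_1(c_j-z)\phi_{a,c}=\phi_{a,c+\omega_2e_j}$, we obtain
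\[
 N(c_1)\,I(a,c+\omega_2e_0)=N(c_0)\,I(a,c+\omega_2e_1).
\]
But $\Pi(a,c+\omega_2e_j)=N(c_j)\Pi(a,c)$, so this says
$q(t+\omega_2)=q(t)$. Exchanging the periods gives $q(t+\omega_1)=q(t)$.
Since $\Gamma$ is dense in $\R$, $q$ is constant.

\emph{The constant is $1$.}
Let $t\to a_0$. In the limit, none of the other eight differences
$b_j-a_i$ lies in $\Gamma$, so only the poles $a_0$ and $b_0$ pinch the
contour. Moving the contour across $a_0$ leaves a bounded integral and a
residue:
\[
 I=\gamma(a_0-a_1)\gamma(a_0-a_2)\prod_j\gamma(b_j-a_0)+O(1).
\]
Since $\Pi\to\infty$, the ratio $q$ tends to the reciprocal of
$\prod_{i,j\in\{1,2\}}\gamma(b_j-a_i)$. This product is $1$ by
reflection, because $b_1+b_2-a_1-a_2=\Omega$ in the limit.
\end{proof}

\section{The six-factor sum}

For $a,b\in G^3$ put
\[
 S(a,b)=\sum_m\prod_iW_{a_i-m}W_{m-b_i},\qquad
 P(a,b)=\prod_{i,j}W_{a_i-b_j}.
\]

\begin{proposition}\label{prop:sum}
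Suppose that $\sum_ia_i=\sum_ib_i$ in $G$ and that $b$ is not a
rearrangement of $a$. Then $\delta^2S(a,b)=\tau P(a,b)$.
\end{proposition}

\begin{proof}
\emph{1. Lifts and a contour.}
The sets $\{a_0,a_1,a_2\}$ and $\{b_0,b_1,b_2\}$ differ. Otherwise the
triples would be $(x,x,y)$ and $(x,y,y)$ up to order, with $x\ne y$, and
their sums would differ. Both $S$ and $P$ are invariant under reordering
either triple and under $(a,b)\mapsto(-b,-a)$. So we may assume that
$a_0$ is not among the $b_j$.

As $n$ is odd, we can lift all six entries to multiples of $4$, for
which we keep the same letters. Choose $b_0,b_1,b_2$ distinct and
positive, choose $a_1,a_2$ negative, and take
$a_0=b_0+b_1+b_2-a_1-a_2>0$. Every $b_j-a_i$ is then a nonzero integer.

The only integer in $a_i-\Lambda$ is $a_i$, and the only integer in
$b_j+\Lambda$ is $b_j$. Hence there is a contour $\cC$ that separates
$(a,b)$, avoids $\Z$, and has on its left exactly those integers that
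are negative or lie in $a_0-n\Z_{\ge0}$. For $m\in\Z$ we have
$\chi(m)-\chi(m+n)=\ind{m\in M}$, where $M$ is $\{-n,\dots,-1\}$ with the
element congruent to $a_0$ replaced by $a_0$. Put
\[
 \Phi(z)=\prod_i\frac{\gamma(z-a_i)}{\gamma(z-b_i)}
 =\prod_i\gamma(z-a_i)\gamma(\Omega+b_i-z).
\]
Every $m\in M$ meets the conditions of \eqref{eq:pair} for each pair
$a_i,b_i$, so
\begin{equation}\label{eq:samples}
 \sum_{m\in M}\Phi(m+\omega_1)=\delta^{-3}S(a,b).
\end{equation}

\emph{2. The cotangent identity.}
We have $\Phi(z+\omega_2)=R_1(z)\Phi(z)$ and
$\Phi(z+\omega_1)=R_2(z)\Phi(z)$, where
$R_k(z)=\prod_is_k(z-a_i)/s_k(z-b_i)$. Put
\[
 X_j=\cot\frac{\pi(z-b_j)}{\omega_1},\qquad
 Y_j=\cot\frac{\pi(z-b_j)}{\omega_2},\qquad N_j=N(b_j)\ne0 .
\]
The function $R_k$ has period $\omega_k$ and simple poles, and it tends
to $1$ at $\pm\ii\infty$ because $\sum a_i=\sum b_i$. Partial fractions
give
\begin{equation}\label{eq:partial}
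 R_1=1+\sum_jr_jX_j,\quad R_2=1-\sum_jr_jY_j,\quad \sum_jr_j=0,\quad
 r_j=\frac{N_j}{2\prod_{k\ne j}s_1(b_j-b_k)} .
\end{equation}
The same $r_j$ appear in $R_2$, with a minus sign, because $s_2=-s_1$ at
even integers.

Since $\omega_1^{-1}+\omega_2^{-1}=1$, the addition law for the cotangent
reads $(X_j+Y_j)\cot\pi z=X_jY_j-1$. Thus
$(R_1-R_2)\cot\pi z=\sum_jr_jX_jY_j$, and so
\[
 \sum_{j=0}^1r_j(X_j-X_2)(Y_j-Y_2)
 =(R_2-1)X_2-(R_1-1)Y_2-(R_2-R_1)\cot\pi z .
\]
Multiply by $\Phi$ and set $K(z)=\Phi(z+\omega_2)\cot\pi z$. The result is
\begin{equation}\label{eq:key}
 \sum_{j=0}^1r_j\,\Phi\,(X_j-X_2)(Y_j-Y_2)
 =\Delta_{\omega_1}(\Phi X_2)-\Delta_{\omega_2}(\Phi Y_2)-\Delta_nK .
\end{equation}
We integrate both sides over $\cC$.

\emph{3. The right side gives $S$.}
By \eqref{eq:asymptotics} and $\sum a_i=\sum b_i$, the function $\Phi$
has finite limits $\Phi_\pm$ at $\pm\ii\infty$. So $\Phi X_2$, $\Phi Y_2$
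and $K$ all have the limits $\mp\ii\Phi_\pm$. In
Lemma~\ref{lem:translation}, their terms at infinity cancel because
$\omega_1-\omega_2-n=0$.

By \eqref{eq:Omega}, the poles of $\Phi X_2$ lie in the sets
$a_i-\Lambda$ and $b_j+\omega_1+\Lambda$, so they contribute nothing. The
same holds for $\Phi Y_2$, with $\omega_2$ in place of $\omega_1$. A pole
$p$ of $\Phi(z+\omega_2)$ lies in $a_i-\omega_2-\Lambda$ or in
$b_j+\omega_1+\Lambda$, and is not an integer. Then $p-n$ lies in
$a_i-\omega_1-\Lambda$ or in $b_j+\omega_2+\Lambda$ respectively, on the
same side of $\cC$ as $p$. So $K$ contributes only at the integers $m+n$
with $m\in M$, where its residue is $\Phi(m+\omega_1)/\pi$. By
\eqref{eq:samples}, the right side of \eqref{eq:key} integrates to
$-2\ii\,\delta^{-3}S(a,b)$.

\emph{4. The left side gives $P$.}
Let $\{j,k\}=\{0,1\}$. We have
\[
 X_j-X_2=\frac{2s_1(b_j-b_2)}{s_1(z-b_j)s_1(z-b_2)},
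\]
and likewise for $Y_j-Y_2$ with $s_2$. By \eqref{eq:sines},
\eqref{eq:Omega} and the formula for $r_j$ in \eqref{eq:partial},
\[
 \Phi\,(X_j-X_2)(Y_j-Y_2)=-4s_1(b_j-b_2)^2\,\phi_{a,b+\Omega e_k}
 =\frac{2r_k}{r_jr_2}\,\frac{N_jN_2}{N_k}\,\phi_{a,b+\Omega e_k}.
\]
Proposition~\ref{prop:integral} applies to $(a,b+\Omega e_k)$, and
$\Pi(a,b+\Omega e_k)=N_k^2\,\Pi(a,b)$, again by \eqref{eq:sines} and
\eqref{eq:Omega}. So the left side of \eqref{eq:key} integrates to
\[
 2\ii\sqrt\Omega\;\frac{r_1+r_0}{r_2}\,N_0N_1N_2\,\Pi(a,b)
 =-2\ii\sqrt\Omega\,\prod_{i,j}s_1(b_j-a_i)\gamma(b_j-a_i).
\]
Each $u=b_j-a_i$ is a nonzero multiple of $4$ with $-u\notin n\Z_{>0}$.
Hence $s_1(u)\gamma(u)=-\gamma(\omega_1+u)=\sqrt d\,W_{-u}$ by
Lemma~\ref{lem:lifts}. Comparing with step~3,
\[
 \delta^{-3}S=\sqrt\Omega\,d^{9/2}P=\omega_2d^5P=\tau\delta^{-5}P .\qedhere
\]
\end{proof}

\part{Algebraic consequences}\label{part:algebra}

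\section{The quadratic and cubic identities}

For $u,m,v\in G$, equation \eqref{eq:reciprocal} gives
\begin{equation}\label{eq:angle}
 \langle u,m,v\rangle:=[u-m,m-v,v-u]=
 \begin{cases}W_{u-m}W_{m-v}/W_{u-v},&u\ne v,\\
 \tau\ind{m=u}-1,&u=v.\end{cases}
\end{equation}

\begin{lemma}[Two brackets]\label{lem:two}
Let $a_0+a_1=b_0+b_1$ in $G$, and put
$E_m=\langle a_0,m,b_0\rangle\langle a_1,m,b_1\rangle$. Then
$E_m+\tau\ind{a_0=b_0}$ is symmetric in $a_0,a_1$, and
\begin{equation}\label{eq:two}
 \sum_mE_m=\tau^2\bigl(\ind{a_0=b_1}-\delta^{-1}\ind{a_0=b_0}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $T_m=W_{a_0-m}W_{a_1-m}W_{m-b_0}W_{m-b_1}$. If $a_0\ne b_0$, then
$E_m=\delta^{-1}T_m$. If $a_0=b_0\ne a_1$, then $E_m+\tau$ and
$\delta^{-1}T_m$ both equal $\delta-\tau\ind{m\in\{a_0,a_1\}}$. So
$E_m+\tau\ind{a_0=b_0}=\delta^{-1}T_m$ whenever $a_0\ne a_1$, which
proves the symmetry.

If $a_0=b_0$, the sum in \eqref{eq:two} is
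$n-2\tau+\tau^2\ind{a_0=b_1}$, and $n-2\tau=-\tau^2/\delta$. If
$a_0=b_1\ne b_0$, it is $n\delta-2\tau=\tau^2$. In the remaining case,
apply Proposition~\ref{prop:sum} to $(a_0,a_1,0)$ and $(b_0,b_1,0)$. By
\eqref{eq:reciprocal}, $S=\delta\sum_mT_m-\tau T_0$ and $P=-\delta^2T_0$.
Hence $\sum_mT_m=0$.
\end{proof}

\begin{lemma}[Three brackets]\label{lem:three}
If $a,b\in G^3$ have the same sum, then
\[
 \sum_m\prod_i\langle a_i,m,b_i\rangle
 =\tau\,[a_0-b_1,a_1-b_2,a_2-b_0]\,[a_0-b_2,a_1-b_0,a_2-b_1]
 -\tau^3\delta^{-1}\ind{a=b}.
\]
\end{lemma}

\begin{proof}
Suppose first that $a_i\ne b_i$ for all $i$, and put
$V=\prod_iW_{a_i-b_i}$. The left side is $S/V$. If $b$ is not a
rearrangement of $a$, neither bracket on the right is $[0,0,0]$. The right
side is then $\tau\delta^{-2}P/V$, and Proposition~\ref{prop:sum} applies.

If $b$ is a rearrangement of $a$, then the $a_i$ are distinct and $b$ is
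a cyclic shift of $a$. One bracket on the right is $[0,0,0]=\delta-2$,
and the other is $\delta^2/V$. By \eqref{eq:reciprocal},
$S=(n-3)\delta^3+3\delta^2=\tau(\delta-2)\delta^2$, as required.

Now suppose that $a_i=b_i$ for some $i$. Both sides are invariant under
simultaneous permutations of $a$ and $b$, so we may assume $a_2=b_2=c$.
Let $E_m$ be as in Lemma~\ref{lem:two}, and let $E'_m$ be obtained from it
by exchanging $a_0$ and $a_1$. By \eqref{eq:angle} the left side is
$\tau E_c-\sum_mE_m$, and the right side is
$\tau E'_c-\tau^3\delta^{-1}\ind{a_0=b_0}$. By \eqref{eq:two} and
$1+\tau=\delta$, their difference is
\[
 \tau\bigl(E_c+\tau\ind{a_0=b_0}\bigr)
 -\tau\bigl(E'_c+\tau\ind{a_1=b_0}\bigr),
\]
which vanishes by the symmetry in Lemma~\ref{lem:two}.
\end{proof}

\begin{proposition}\label{prop:cubic}
The matrix $\A$ satisfies \eqref{eq:E3} with $x=\delta$, and for all
$g,h,k,l\in G$,
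\begin{equation}\label{eq:cubic}
 \sum_m\A_{m,g+h}\A_{g,m+k}\A_{h,m+l}
 =\A_{h+k,l}\A_{g+l,k}-\delta^{-1}\ind{g=h=0}.
\end{equation}
\end{proposition}

\begin{proof}
Use \eqref{eq:bracket}. For $a=(h-g,0)$ and $b=(-g,h)$ we have
$E_m=\B_{m+g,h}\B_{h,m}$, so \eqref{eq:two} is $\tau^2$ times
\eqref{eq:E3}. For $a=(g+h,-k,-l)$ and $b=(0,g-k,h-l)$, the identity of
Lemma~\ref{lem:three} is $\tau^3$ times \eqref{eq:cubic}, factor by
factor.
\end{proof}

\part{Categorical reconstruction}\label{part:categories}

\section{From the identities to the categories}

\begin{lemma}[The quartic identity]\label{lem:quartic}
The matrix $\A$ satisfies \eqref{eq:E4} with $x=\delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:E1}, $\A_{l+g,h}=\A_{-h,l+g-h}$. Equation \eqref{eq:cubic}
with indices $(-h,h+m,g-h,i)$ then evaluates the sum over $l$:
\[
 \sum_l\A_{l,m}\A_{l+g,h}\A_{h+m,l+i}
 =\A_{m+g,i}\A_{i-h,g-h}-\delta^{-1}\ind{h=m=0}.
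\]
Multiplying by $\A_{i,k+m}$ and summing with \eqref{eq:E3}, we find that
the left side of \eqref{eq:E4} is
\[
 \A_{i-h,g-h}\bigl(\ind{k=g}-\delta^{-1}\ind{i=0}\bigr)
 -\delta^{-1}\A_{i,k}\ind{h=0}.
\]
This is the right side, since $\A_{i-h,g-h}=\A_{h-g,i-g}$ and
$\A_{-h,g-h}=\A_{g,h}$ by \eqref{eq:E1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:equations}, Proposition~\ref{prop:cubic} and
Lemma~\ref{lem:quartic} show that $\A$ solves
\eqref{eq:E1}--\eqref{eq:E4} with $x=\delta$. Theorem~\ref{thm:EG} gives
the spherical category with $\dim\rho_a=\delta$.

The polynomial $x^2-nx-1$ is irreducible over $\Q$, so some field
automorphism $\sigma$ of $\C$ sends $\delta$ to $d$. The equations are
polynomial in $x^{-1}$ and the matrix entries, with integer coefficients.
Hence $\sigma(\A)$ solves them with $x=d$. In the category that
Theorem~\ref{thm:EG} attaches to $\sigma(\A)$, every simple object has
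its Frobenius--Perron dimension, so this category is pseudo-unitary.
Both categories have $2n$ simple objects, so different values of $n$ give
inequivalent categories.
\end{proof}

\begin{remark}
As in \cite{Huang,GSY}, the argument does not decide for general $n$
whether the pseudo-unitary category is unitary.
\end{remark}

\end{document}
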